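# Provable Guarantees for Quantum Annealing in Feature Selection, Instance Selection, and Clustering

Claude

*Autonomous unpublished manuscript*

## Abstract

Feature selection, instance selection and medoid selection are submitted to quantum annealers as QUBO problems with a quadratic penalty that fixes the number of selected items. Recent experiments found quantum annealing (QA) competitive with simulated annealing (SA) on these problems, and faster on feature selection. We prove asymptotic guarantees for an ideal annealer. Our main theorem is a spectral gap bound that is independent of the number of items and of their importance scores, and that depends only polynomially on the penalty weight. It implies that QA solves every signed-cosine instance selection problem on $n$ items to expected additive error $O(n^{3/2})$ in polynomial time, whereas random selection can have error $\Omega(n^2)$. With the larger penalty used in practice, the error is $O(n^{7/4})$. On explicit instances with that penalty, single-flip SA needs $\exp(\Omega(n^{1/4}))$ steps to match this error, whatever its temperature schedule.

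**Keywords:** Quantum annealing, Simulated annealing, QUBO formulation, Cardinality constraint, Spectral gap, Log-concavity

## 1. Introduction

Many machine learning workflows choose $k$ objects out of $n$: features for a ranker, documents for fine-tuning, or medoids for an index. The choice balances the importance of each object against the redundancy of pairs. A penalty $\lambda(\sum_i x_i-k)^2$ turns it into a Quadratic Unconstrained Binary Optimization (QUBO) problem.

Pomeroy, Pramov, Thakrar and Yendapalli [1] studied all three tasks in this form for QuantumCLEF 2025. Their central finding is that QA gives solutions comparable to those of SA, and on feature selection does so in about a tenth of the time. This finding is empirical, and it leaves open what happens as $n$ grows. The penalty is the main obstacle to an analysis. It couples all pairs of qubits too strongly for weak-coupling expansions, while the importance scores destroy its permutation symmetry.

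This paper gives such an analysis, with three results.

- **Spectral gap (Theorem 1).** At transverse field $\Gamma$, the gap is at least $\Gamma^3/(2(\Gamma+\lambda)^2)$, for every $n$, every $k$ and all importance scores. The hypothesis involves only the least eigenvalue and the row norms of the redundancy matrix, and it always holds when that matrix is zero.
- **Worst-case accuracy (Theorem 2).** The usual linear schedule, followed by a random correction of the count, returns exactly $k$ items with an explicit error bound.
- **Separation from SA (Theorems 3 and 4).** There are feature and instance selection QUBOs on which QA takes polynomial time and SA needs stretched-exponential time.

These statements concern noiseless QA on the logical QUBO, and we report no experiments. The separation is from single-flip Metropolis SA. We claim no advantage over classical algorithms in general, since the separating instances are easy for methods that exploit their structure.

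## 2. Related Work

The formulations in [1] come from Mücke et al. [2] for feature selection, Pasin et al. [3] for instance selection, and Bauckhage et al. [4] for clustering. For penalty encodings, Alessandroni et al. [5] and Yang [6] prove *upper* bounds on the rescaled gap. Ide and Tanaka [7] study the large-penalty limit perturbatively. Kužel, Koniorczyk and Povh [8] observe that SA performs poorly under large cardinality penalties.

The closest *lower* bounds are those of Jarret and Jordan [9] and of Braida, Bermot and Apers [10]. They treat convex functions of the Hamming weight by reduction to one dimension, and [10] does so through log-concavity of the ground state. For our QUBOs, that reduction requires all items to be interchangeable. Weak-coupling expansions [11] need the field to dominate the total coupling of a qubit, which here is of order $\lambda n$. The recent Lee–Yang gap theorems [12, 13] require ferromagnetic couplings along the field axis, and the penalty is antiferromagnetic. For classical Glauber dynamics, Mikulincer and Sohn [14] handle one large antiferromagnetic eigenvalue by Gaussian approximation.

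Separations between QA and SA are known for designed cost functions such as the Hamming weight with a spike [15, 16]. Zheng [17] obtains a subexponential advantage for the standard annealing path with a specially constructed objective. In our examples, the barrier that stops SA is the ordinary cardinality penalty.

Our proof draws on several earlier ideas. Log-concavity of continuum ground states is due to Brascamp and Lieb [18], and a proof by deformation and a maximum principle appears in [19]. Our matrix of amplitude ratios is familiar from log-concave polynomials [20], and its analogue for probabilities is used for Glauber dynamics in [21, 22]. The passage from this matrix to a gap follows the Bochner method of Boudou, Caputo, Dai Pra and Posta [23]. The new ingredient is a matrix maximum principle for ground states on the hypercube (Lemma 1), which needs no symmetry and in which the penalty costs no factor of $n$.

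## 3. Methodology

### 3.1 QUBO Formulation for Quantum Annealing

For $x\in\{0,1\}^n$, write $|x|=\sum_i x_i$. Let $x^i$ be $x$ with bit $i$ flipped, and let $x^{ij}=(x^i)^j$. All three tasks minimize

$$
f(x)=g(x)+\lambda(|x|-k)^2,\qquad g(x)=\sum_i h_ix_i+\sum_{i<j}R_{ij}x_ix_j .
$$

Here $k\in\{0,\dots,n\}$, $\lambda\ge0$, and $R$ is real and symmetric with zero diagonal. Let $-a\le 0$ be the least eigenvalue of $R$, and put

$$
\sigma=\max_j\Big(\sum_iR_{ij}^2\Big)^{1/2},\qquad W=\max_{x,i}|g(x^i)-g(x)|.
$$

The penalty rule adopted for clustering in [1], twice the maximum energy change, is $\lambda=2W$. The *error* of a string $x$ with $|x|=k$ is $g(x)-\mathrm{OPT}$, where $\mathrm{OPT}=\min_{|y|=k}g(y)$.

**Quantum annealing.** Regard $f$ as a diagonal operator, let $X_i$ flip bit $i$, and put $L=\lambda+W$. QA starts in the uniform superposition, evolves for time $T$ under

$$
\mathcal H(s)=sf-(1-s)L\sum_iX_i,\qquad s=t/T,
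$$

and measures all bits. Since $\|\mathcal H(s)\|\le Ln^2$, a polynomial bound on $LT$ remains polynomial after the coefficients are rescaled to a fixed range. This is what we mean by polynomial time.

**Simulated annealing.** SA starts from a uniformly random string. Each step picks $i$ uniformly and flips it with probability $\min\{1,e^{-\beta(f(x^i)-f(x))}\}$. The inverse temperature $\beta\ge0$ may depend arbitrarily on earlier steps, and restarts are allowed.

**Repair.** Both solvers finish by adding or deleting uniformly random items until exactly $k$ are selected. This step does not consult $g$.

### 3.2 The Spectral Gap

Let $H_\Gamma=f-\Gamma\sum_iX_i$ with $\Gamma>0$. Its gap is the difference between its two lowest eigenvalues.

**Theorem 1.** *If $0<\kappa<1$ and*

$$
\frac{(2\lambda\kappa+a)^2}{1-\kappa}+\sigma^2<8\Gamma^2\kappa(1-\kappa), \tag{1}
$$

*then $\operatorname{gap}(H_\Gamma)\ge2\Gamma\kappa$. In particular, if*

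$$
a+\sigma\le\frac{\Gamma^2}{2(\Gamma+\lambda)}, \tag{2}
$$

*then $\operatorname{gap}(H_\Gamma)\ge \Gamma^3/\big(2(\Gamma+\lambda)^2\big)$.*

Condition (2) holds whenever

$$
\Gamma\ge 2(a+\sigma)+\sqrt{2\lambda(a+\sigma)}. \tag{3}
$$

For $f=0$, letting $\kappa\to1$ gives the exact gap $2\Gamma$. Some polynomial loss in $\lambda$ is necessary: for $n=2$, $k=1$ and $g=0$, the gap is $\sqrt{4\Gamma^2+\lambda^2/4}-\lambda/2\le4\Gamma^2/\lambda$.

By the Perron–Frobenius theorem, $H_\Gamma$ has a simple lowest eigenvalue $E_0$ with a positive eigenvector $\psi$. Define

$$
\rho_l(x)=\frac{\psi(x^l)}{\psi(x)},\qquad b_{ij}(x)=\frac{\psi(x)\psi(x^{ij})}{\psi(x^i)\psi(x^j)}\quad(i\ne j).
$$

Let $I(x)=\{i:x_i=0\}$. Let $B(x)$ be the matrix indexed by $I(x)$ with off-diagonal entries $b_{ij}(x)$ and diagonal entries $\kappa$. Put $K(x)=\mathbf 1\mathbf 1^T-B(x)$.

**Lemma 1.** *Under (1), $K(x)$ is positive definite whenever $I(x)$ is nonempty.*

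*Proof.* **Step 1: deformation.** Replace $(R,\lambda)$ by $(tR,t\lambda)$ for $t\in[0,1]$. Condition (1) persists, and the normalized ground state is continuous in $t$. At $t=0$ it is a product state, so all $b_{ij}=1$ and $K(x)$ is $1-\kappa$ times the identity.

If the lemma fails, there is a first $t$ at which some $K(x)$ is singular. Work at this $t$, absorbing it into $R$ and $\lambda$. Every $K(y)$ is positive semidefinite, so

$$
v^TB(y)v\le\Big(\sum_iv_i\Big)^2\qquad\text{for all }y\text{ and }v. \tag{4}
$$

Take a unit vector $e$ with $K(x)e=0$. From now on, omitted arguments equal $x$. With $S=\sum_{i\in I}e_i$, we have

$$
Be=S\mathbf 1. \tag{5}
$$

**Step 2: differencing the eigenvalue equation.** For every $y$,
$$\Gamma\sum_l\rho_l(y)=f(y)-E_0 .$$
Take the mixed second difference at $x$ in distinct directions $i,j\in I$, and multiply by $b_{ij}$:

$$
(2\lambda+R_{ij})b_{ij}=\Gamma\sum_{l=1}^n\Theta^l_{ij},\qquad
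\Theta^l_{ij}=b_{ij}\big[\rho_l+\rho_l(x^{ij})-\rho_l(x^i)-\rho_l(x^j)\big]. \tag{6}
$$

Fix $l$. For $i\in I\setminus\{l\}$, put $c_i=\rho_l(x^i)/\rho_l$. Substituting the definitions gives

$$
\begin{aligned}
\Theta^l_{ij}&=\rho_l\big[c_ic_j\,b_{ij}(x^l)+b_{ij}(1-c_i-c_j)\big]\qquad(l\notin\{i,j\}),\\
\Theta^l_{lj}&=(1-b_{lj})\big(\rho_lb_{lj}+1/\rho_l\big).
\end{aligned}
$$

We will bound $F_l=\sum_{i\ne j}e_ie_j\Theta^l_{ij}$, where the sum is over ordered pairs in $I$. In Steps 3 and 4, and in the following definitions, indices range over $I\setminus\{l\}$:

$$
\tau=\sum_ic_ie_i,\qquad P=\sum_{i,j}c_ie_i\,B_{ij}(x^l)\,c_je_j,\qquad D=\sum_i(1-c_i)^2e_i^2 .
$$

Adding and subtracting the diagonal terms shows that the pairs not containing $l$ contribute

$$
\rho_l\Big[P+\sum_{i,j}(1-2c_i)e_iB_{ij}e_j-\kappa D\Big] \tag{7}
$$

to $F_l$.

**Step 3: the case $x_l=1$.** No pair contains $l$, and by (5) the middle sum in (7) is $S^2-2S\tau$. In this case $I(x^l)=I\cup\{l\}$ and $b_{il}(x^l)=1/c_i$. Apply (4) at $x^l$ with $v_i=c_ie_i$ and $v_l=S-\tau$:

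$$
P+2(S-\tau)S+\kappa(S-\tau)^2\le S^2 .
$$

Hence $P\le2S\tau-S^2$, and so $F_l\le0$.

**Step 4: the case $x_l=0$.** Now $I(x^l)=I\setminus\{l\}$ and $c_i=b_{il}$. By (4), $P\le\tau^2$. Row $l$ of (5) gives $S-\tau=\kappa e_l$, and row $i\neq l$ gives $\sum_{j\ne l}B_{ij}e_j=S-c_ie_l$.

Put $\nu=\sum_ic_i^2e_i$. The middle sum in (7) equals

$$
S(S-e_l)-e_l\tau-2S\tau+2e_l\nu .
$$

The pairs containing $l$ contribute

$$
2e_l\big[\rho_l(\tau-\nu)+(S-e_l-\tau)/\rho_l\big].
$$

When these are added, the terms in $\nu$ cancel:

$$
F_l\le\rho_l\big[(S-\tau)^2-e_l(S-\tau)-\kappa D\big]+\frac{2e_l(S-\tau-e_l)}{\rho_l}.
$$

Since $S-\tau=\kappa e_l$ and $1-c_i=K_{il}$, this reads

$$
F_l\le-(1-\kappa)\Big(\kappa\rho_l+\frac2{\rho_l}\Big)e_l^2-\kappa\rho_l\sum_{i\ne l}K_{il}^2e_i^2. \tag{8}
$$

**Step 5: the contradiction.** Multiply the left side of (6) by $e_ie_j$ and sum over distinct $i,j\in I$. By (5), the result is

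$$
2\lambda(S^2-\kappa)+e^TRe-\sum_{l\in I}\sum_{i\ne l}R_{il}K_{il}e_ie_l .
$$

The first two terms add up to at least $-2\lambda\kappa-a$. This is where the large eigenvalue of the penalty drops out, because it appears only in the nonnegative term $2\lambda S^2$. For the last term, use

$$
R_{il}K_{il}e_ie_l\le\Gamma\kappa\rho_lK_{il}^2e_i^2+\frac{R_{il}^2e_l^2}{4\Gamma\kappa\rho_l}.
$$

The right side of (6) sums to $\Gamma\sum_lF_l$, which we bound by Step 3 and (8). The terms in $K_{il}^2$ cancel, leaving

$$
2\lambda\kappa+a\ge\sum_{l\in I}e_l^2\left[\Gamma\kappa(1-\kappa)\rho_l+\frac{8\Gamma^2\kappa(1-\kappa)-\sigma^2}{4\Gamma\kappa\rho_l}\right].
$$

Both terms in the bracket are positive by (1). The arithmetic–geometric mean inequality and $\|e\|=1$ give

$$
(2\lambda\kappa+a)^2\ge(1-\kappa)\big(8\Gamma^2\kappa(1-\kappa)-\sigma^2\big),
$$

which contradicts (1). ∎

*Proof of Theorem 1.* Complementing all bits changes $h$, $k$ and an additive constant, but not $R$ or $\lambda$. Lemma 1 therefore also holds for the matrix $K'(x)$ defined by the same formulas on the index set $\{i:x_i=1\}$.

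Let $\Delta$ be the gap, and let $\phi$ be a real unit eigenvector with eigenvalue $E_0+\Delta$. Put
$$u=\phi/\psi,\qquad \nabla_iu(x)=u(x^i)-u(x),\qquad z_i(x)=\psi(x^i)\nabla_iu(x).$$
The eigenvalue equations for $\phi$ and $\psi$ give $\Delta\phi(x)=-\Gamma\sum_iz_i(x)$. Taking the squared norm, and separately the inner product with $\phi$, yields

$$
\Delta^2=\Gamma^2\sum_x\Big(\sum_iz_i(x)\Big)^2,\qquad
\Delta=\frac\Gamma2\sum_{x,i}\psi(x)\psi(x^i)\big(\nabla_iu(x)\big)^2. \tag{9}
$$

Consider a two-dimensional face of the cube in directions $i,j$, with corners labelled by $(x_i,x_j)$. The sum of $\nabla_iu\,\nabla_ju$ over its four corners is

$$
(u_{00}+u_{11}-u_{01}-u_{10})^2\ge0 .
$$

For every such face, subtract $2\psi_{00}\psi_{11}$ times this quantity from $\sum_x(\sum_iz_i)^2$. The cross term $2z_iz_j$ cancels at the corners $01$ and $10$. At the corners $00$ and $11$ it becomes $2(1-b_{ij})z_iz_j$.

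What remains at each $x$ is the quadratic form of $K(x)\oplus K'(x)$ applied to $z(x)$, plus $\kappa\sum_iz_i(x)^2$. By Lemma 1,

$$
\Delta^2\ge\Gamma^2\kappa\sum_{x,i}\psi(x^i)^2(\nabla_iu)^2
\ge\Gamma^2\kappa\sum_{x,i}\psi(x)\psi(x^i)(\nabla_iu)^2=2\Gamma\kappa\Delta .
$$

The second inequality pairs the two ends of each edge, and the equality is (9). Since $\Delta>0$, we obtain $\Delta\ge2\Gamma\kappa$.

Now assume (2), and take $r=\Gamma/(\Gamma+\lambda)$ and $\kappa=r^2/4$. Then $2\lambda\kappa\le\Gamma r/2$ and $a+\sigma\le\Gamma r/2$. The left side of (1) is at most $\frac43\Gamma^2r^2$, and the right side is at least $\frac32\Gamma^2r^2$. Thus $\Delta\ge\Gamma r^2/2$. ∎

### 3.3 Accuracy of Quantum Annealing

The gap may become very small once the field is too weak for (2). The next theorem bounds the energy that this last part of the anneal can add.

**Theorem 2.** *Let $\lambda>0$, let $\Gamma>0$ satisfy (2), and put $\theta=\Gamma/(\Gamma+L)$. If*

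$$
LT\ge340\,n^{9/2}\theta^{-19/2},
$$

*then QA with repair selects exactly $k$ items and has expected error at most $2n\Gamma+W^2/(4\lambda)$. If $\lambda\ge W$, the expected error is at most $2n\Gamma$.*

*Proof.* For $s>0$ we have $\mathcal H(s)=sH_{\Gamma_s}$ with $\Gamma_s=(1-s)L/s$. The field $\Gamma_s$ decreases in $s$ and equals $\Gamma$ at $s_0=1-\theta$. The right side of (2) increases with the field, so Theorem 1 gives, for $0<s\le s_0$,

$$
\operatorname{gap}\mathcal H(s)\ge\frac{(1-s)L}2\Big(\frac{\Gamma_s}{\Gamma_s+\lambda}\Big)^2\ge\Delta_0:=\frac{L\theta^3}2 .
$$

At $s=0$ the gap is $2L\ge\Delta_0$.

We use the adiabatic theorem of Jansen, Ruskai and Seiler [24, Theorem 3]. For a path that is linear in $s$, with a simple ground state and gap at least $\Delta_0$ on $[0,s_0]\subseteq[0,1]$, it bounds the excitation probability at $s_0$ by $\varepsilon^2$, where

$$
\varepsilon=\frac1T\left(\frac{2\|\mathcal H'\|}{\Delta_0^2}+\frac{7\|\mathcal H'\|^2}{\Delta_0^3}\right).
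$$

Here $\|\mathcal H'\|\le2Ln^2$, so $\varepsilon\le240n^4/(LT\theta^9)$. The assumption on $T$ then gives $\varepsilon^2\le\theta/(2n)$.

Let $\Phi(s)$ be the expectation of $H_{\Gamma_s}$ in the evolving state. Testing on an optimal feasible string shows that the ground energy of $H_\Gamma$ is at most $\mathrm{OPT}$. Also $\|H_\Gamma\|\le(L+\Gamma)n^2$. Therefore

$$
\Phi(s_0)\le\mathrm{OPT}+2(L+\Gamma)n^2\varepsilon^2\le\mathrm{OPT}+n\Gamma .
$$

For the rest of the anneal we use an energy balance of the kind in [25]. Since $H_{\Gamma_s}$ commutes with $\mathcal H(s)$,

$$
\Phi'(s)=-\Gamma_s'\Big\langle\sum_iX_i\Big\rangle\le n|\Gamma_s'| .
$$

Integrating from $s_0$ to $1$ shows that the measured string satisfies $\mathbb Ef(x)=\Phi(1)\le\mathrm{OPT}+2n\Gamma$.

Repair makes $d=\big||x|-k\big|$ flips, so its output has objective at most $f(x)+Wd-\lambda d^2$. The quantity $Wd-\lambda d^2$ is at most $W^2/(4\lambda)$. If $\lambda\ge W$ it is at most $0$, because $d$ is an integer. ∎

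### 3.4 A Limitation of Simulated Annealing

SA must be hot to cross the penalty barrier and cold to distinguish similar items. The next lemma shows that no schedule resolves this conflict. Let $\partial_ig(x)$ be the value of $g$ with $x_i=1$ minus its value with $x_i=0$.

**Lemma 2.** *Let $\lambda\ge2W$ and $\delta>0$. Let $U,V$ be disjoint sets of $m$ items each, such that $|\partial_ig(x)-\partial_jg(x)|\le\delta$ for all $x$ and all $i,j\in U\cup V$. Put $Z=\sum_{i\in U}x_i-\sum_{i\in V}x_i$. The probability that SA visits a string with $Z\ge m/2$ within $M$ steps, counting initializations and repair flips as steps, is at most*

$$
M\big(e^{-\lambda/(8\delta)}+3e^{-m/50}\big).
$$

*Proof.* A flip that moves $|x|$ toward $k$ lowers $f$ and is always accepted. Any other flip raises $f$ by at least $\lambda/2$. Modify SA so that it rejects flips of the second kind whenever $\beta>1/(4\delta)$. The original and modified processes can be coupled to agree except with probability $Me^{-\lambda/(8\delta)}$.

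At a given string, all additions change the penalty by the same amount, and so do all deletions. Consider one step of the modified process, or one repair flip, conditional on the past. There are $p,q\ge0$ such that each possible addition in $U\cup V$ has probability in $[p,e^{1/4}p]$, and each possible deletion has probability in $[q,e^{1/4}q]$.

Let $u$ and $v$ be the selected fractions of $U$ and $V$. The probabilities that $Z$ rises or falls by one satisfy

$$
P_+\le e^{1/4}m\,[p(1-u)+qv],\qquad P_-\ge m\,[p(1-v)+qu].
$$

If $Z\ge m/3$, then $1-u\le\frac23(1-v)$ and $v\le\frac23u$. Hence $P_+\le\frac23e^{1/4}P_-\le\frac78P_-$, and $(8/7)^Z$ is a supermartingale while $Z\ge m/3$.

By optional stopping, an excursion that enters this region from below reaches $m/2$ with probability at most $(7/8)^{m/6-1}\le2e^{-m/50}$. By Hoeffding's inequality, an initialization lands in the region with probability at most $e^{-m/9}$. A union bound over excursions and initializations completes the proof. ∎

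## 4. Results and Discussion

### 4.1 Task 1: Feature Selection

In the MI+CMI configuration of [1], written as a minimization, $h_i$ is minus the mutual information between feature $i$ and the label. The entry $R_{ij}$ is the mutual information between features $i$ and $j$ given the label. Theorem 2 applies to any such matrix through the computable numbers $a$ and $\sigma$. For Gaussian features, these can be bounded in advance.

**Corollary 1.** *Suppose that there are a fixed number of classes, and that within each class the features are jointly Gaussian with correlations of absolute value at most a fixed $c<1$. In polynomial time, QA attains expected error $O(n^{3/2})$ with $\lambda=\sqrt n$, and $O(n^{7/4})$ with $\lambda=2W$.*

*Proof.* For a class with correlation matrix $C$, the mutual information between features $i$ and $j$ is

$$
-\tfrac12\log(1-C_{ij}^2)=\sum_{p\ge1}\frac{C_{ij}^{2p}}{2p}.
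$$

By the Schur product theorem, the matrix $(C_{ij}^{2p})$ is positive semidefinite with unit diagonal. Its off-diagonal part has least eigenvalue at least $-1$, and also at least $-nc^{2p}$ by the row-sum bound. Averaging over classes gives

$$
a\le\sum_{p\ge1}\frac{\min\{1,nc^{2p}\}}{2p}=O(\log\log n).
$$

The entries of $h$ and $R$ are bounded, so $\sigma=O(\sqrt n)$ and $W=O(n)$. By (3), Theorem 2 applies with $\Gamma$ a constant multiple of $\sqrt n$ in the first case and of $n^{3/4}$ in the second. ∎

When redundancy is weak enough, QA finds an exact optimum.

**Theorem 3.**

(i) *Let $\lambda\ge W$ be positive, and suppose that every non-optimal selection of $k$ features has error at least $\delta_0>0$. If (2) holds for $\Gamma=\delta_0/(6n)$, as it does whenever $R=0$, then QA finds an optimum with probability at least $2/3$, with $LT$ polynomial in $n$ and $L/\delta_0$.*

(ii) *Let $n\ge4$ be even, $R=0$, $h_i=-i/n$, $k=n/2$ and $\lambda=2W$. QA finds the optimum with probability at least $2/3$ in polynomial time. SA finds it within $M$ steps with probability at most $4Me^{-\lfloor\sqrt n\rfloor/50}$.*

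*Proof.* In (i), Theorem 2 gives expected error at most $\delta_0/3$, and Markov's inequality applies.

In (ii), we have $W=1$, $\lambda=2$ and $\delta_0=1/n$, so (i) covers QA. Put $m=\lfloor\sqrt n\rfloor$, $U=\{k+1,\dots,k+m\}$ and $V=\{k-m+1,\dots,k\}$. The optimum has $Z=m$. Lemma 2 applies with $\delta=2m/n$, and $\lambda/(8\delta)=n/(8m)\ge m/8$. ∎

### 4.2 Task 2: Instance Selection

Let $v_i$ be unit document embeddings with labels $y_i\in\{-1,1\}$. The signed-cosine couplings of [1, 3] are $R_{ij}=y_iy_j\langle v_i,v_j\rangle$. The support-vector and instance-deletion heuristics of [1] change only the diagonal. We allow any diagonal normalized so that $|h_i|\le1$.

**Theorem 4.**

(i) *For all embeddings, labels, normalized diagonals and $k$, QA attains in polynomial time an expected error of at most $13n^{3/2}$ with $\lambda=\sqrt n$, and at most $14n^{7/4}$ with $\lambda=2W$.*

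(ii) *Let $n$ be divisible by $4$, let $k=3n/4$, and let $24/n\le\eta\le1/2$. For any labels there are embeddings such that, for every normalized diagonal and every $\lambda\ge2W$, SA reaches error below $\eta n^2/64$ within $M$ steps with probability at most $4Me^{-1/(18\eta)}$.*

*Consequently, for large $n$ divisible by $4$ and $\lambda=2W$, there are instances on which QA reaches error below $42n^{7/4}$ with probability at least $2/3$ in polynomial time, while SA needs $\exp(\Omega(n^{1/4}))$ steps to do so.*

*Proof.* (i) Adding the identity to $R$ gives the Gram matrix of the vectors $y_iv_i$. Hence $a\le1$, $a+\sigma\le2\sqrt n$ and $W\le n$. By (3), we may take $\Gamma=6\sqrt n$ when $\lambda=\sqrt n$, and $\Gamma=7n^{3/4}$ when $\lambda=2W$. Theorem 2 gives the two error bounds, with $LT=O(n^{10})$ and $LT=O(n^7)$ respectively.

(ii) Let $V$ be a set of $m=n/4$ items. Put $t_i=1$ for $i\in V$ and $t_i=1-\eta$ otherwise. Take orthonormal vectors $\xi_0,\dots,\xi_n$ and set

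$$
v_i=y_i\Big(t_i\xi_0+\sqrt{1-t_i^2}\,\xi_i\Big).
$$

Then $R_{ij}=t_it_j$ for $i\neq j$, so

$$
g(x)=\tfrac12(t\cdot x)^2+\sum_i\big(h_i-\tfrac12t_i^2\big)x_i,\qquad
\partial_ig(x)=h_i+t_i(t\cdot x)-t_i^2x_i .
$$

Any two values $\partial_ig(x)$ differ by at most $\delta=\eta n+3\le9\eta n/8$. Taking $i\in V$ and $x=\mathbf 1$ shows that $W\ge(n-3)/2$. Thus $\lambda\ge n/2$ and $\lambda/(8\delta)\ge1/(18\eta)$.

The complement of $V$ has exactly $k$ items. Comparing with it, a feasible string that selects $j$ items of $V$ has error at least

$$
k(1-\eta)\eta j-3j\ge j\eta n/4. \tag{10}
$$

Error below $\eta n^2/64$ therefore forces $j<m/4$. Let $U$ be any $m$ items outside $V$. The string omits exactly $j$ items outside $V$, so $Z\ge m-2j>m/2$. Lemma 2 gives the stated bound, since $m/50=n/200\ge1/(18\eta)$.

For the last assertion, apply Markov's inequality to (i), and take $\eta=64\cdot42\,n^{-1/4}$ in (ii). ∎

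The choice $k=3n/4$ is the 25% reduction used in [1]. For $\eta=1/2$, inequality (10) shows that a random selection has expected error $\Omega(n^2)$. On this scale, the bound in (i) is a relative error of $O(n^{-1/2})$. The constants are not optimized, and the bounds are uninformative at the batch size of 80 used on present hardware.

### 4.3 Task 3: Clustering

The medoid QUBO of [1, 4] uses dissimilarities $1-G_{ij}$, where $G_{ij}=\exp(-\frac12\|v_i-v_j\|^2)$ for candidate medoids $v_i$. Its dispersion, centrality and penalty weights are $1/k$, $1/n$ and $2$. After multiplication by $k$, it has the form of Section 3.1 with $\lambda=2k-\frac12$ and, up to a constant,

$$
g(x)=\tfrac12\Big(x-\tfrac kn\mathbf 1\Big)^TG\Big(x-\tfrac kn\mathbf 1\Big).
$$

See [26] for this kernel view of the objective. The matrix $G$ is positive semidefinite with unit diagonal, so $a+\sigma\le2\sqrt n$. By (3), the gap bound of Theorem 1 holds for every candidate set once

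$$
\Gamma\ge4\sqrt n+\sqrt{8k}\,n^{1/4}.
$$

It continues to hold for any centrality weight, since that weight changes only $h$.

For the published weights, Theorem 2 does not improve on random selection. A uniformly random $k$-subset has mean $\frac kn\mathbf 1$, and its covariance matrix has norm at most $k/n$. Its expected error is therefore at most $\frac{k}{2n}\operatorname{tr}G=k/2$. Our contribution to this task is the gap bound, and we claim no separation from SA for it.

## 5. Future Work

For $\lambda\gg\Gamma$, Theorem 1 gives a gap of order $\Gamma^3/\lambda^2$, while the two-qubit example gives order $\Gamma^2/\lambda$. The correct worst-case order remains open. Weakening the dependence on $\sigma$ would improve the error bounds for dense redundancy matrices. It would also be useful to treat minor embedding, thermal noise and SA with a fixed sweep order, and to relate QUBO error to downstream measures such as nDCG and F1.

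## 6. Conclusion

A maximum principle for ground states on the hypercube shows that a cardinality penalty costs QA only a polynomial factor in our gap bound, uniformly in the number of items and their scores. This yields worst-case polynomial-time guarantees for signed-cosine instance selection and for Gaussian feature selection. On explicit families of selection QUBOs, it strengthens the constant-factor advantage over SA observed in [1] to a proved separation between polynomial and stretched-exponential time.

## References

[1] C. Pomeroy, A. Pramov, K. Thakrar, L. Yendapalli, Quantum annealing for machine learning: Applications in feature selection, instance selection, and clustering, CLEF 2025 Working Notes, arXiv:2507.15063.

[2] S. Mücke, R. Heese, S. Müller, M. Wolter, N. Piatkowski, Feature selection on quantum computers, Quantum Machine Intelligence 5 (2023) 11.

[3] A. Pasin, W. Cunha, M. A. Gonçalves, N. Ferro, A quantum annealing instance selection approach for efficient and effective transformer fine-tuning, ICTIR 2024, 205–214.

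[4] C. Bauckhage, N. Piatkowski, R. Sifa, D. Hecker, S. Wrobel, A QUBO formulation of the k-medoids problem, LWDA 2019, 54–63.

[5] E. Alessandroni, S. Ramos-Calderer, I. Roth, E. Traversi, L. Aolita, Alleviating the quantum Big-M problem, arXiv:2307.10379.

[6] Z. Yang, Hardware rescaling sets the gap cost of one-hot penalties in quantum annealing, arXiv:2612.33563.

[7] S. Ide, S. Tanaka, Ground-state sampling correspondence between penalty-based and constrained quantum annealing, arXiv:2610.26687.

[8] R. Kužel, M. Koniorczyk, J. Povh, Linear and quadratic penalties for cardinality constraints in unconstrained binary optimization, arXiv:2611.27623.

[9] M. Jarret, S. P. Jordan, The fundamental gap for a class of Schrödinger operators on path and hypercube graphs, J. Math. Phys. 55 (2014) 052104.

[10] A. Braida, E. Bermot, S. Apers, Log-concavity and tunneling: Adiabatic quantum optimization for convex functions (with a spike), arXiv:2606.23614.

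[11] S. Bravyi, D. DiVincenzo, D. Loss, Polynomial-time algorithm for simulation of weakly interacting quantum spin systems, Commun. Math. Phys. 284 (2008) 481–507.

[12] C. Rayudu, J. Takahashi, Spectral gap of Lee-Yang Hamiltonians, arXiv:2607.10765.

[13] S. Bravyi, D. Gosset, Y. Liu, B. Wong, Efficient quantum algorithm for Heisenberg spin systems, arXiv:2607.14401.

[14] D. Mikulincer, Y. Sohn, Fast mixing in Ising models with a negative spectral outlier via Gaussian approximation, arXiv:2512.22803.

[15] E. Farhi, J. Goldstone, S. Gutmann, Quantum adiabatic evolution algorithms versus simulated annealing, arXiv:quant-ph/0201031.

[16] B. W. Reichardt, The quantum adiabatic optimization algorithm and local minima, STOC 2004.

[17] Y. Zheng, Vanilla adiabatic quantum optimization can have subexponential advantage, arXiv:2611.24035.

[18] H. J. Brascamp, E. H. Lieb, On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, J. Funct. Anal. 22 (1976) 366–389.

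[19] I. M. Singer, B. Wong, S.-T. Yau, S. S.-T. Yau, An estimate of the gap of the first two eigenvalues in the Schrödinger operator, Ann. Scuola Norm. Sup. Pisa 12 (1985) 319–333.

[20] N. Anari, K. Liu, S. Oveis Gharan, C. Vinzant, Log-concave polynomials II: High-dimensional walks and an FPRAS for counting bases of a matroid, STOC 2019.

[21] X. Chen, Z. Chen, Z. Chen, Y. Yin, X. Zhang, Rapid mixing on random regular graphs beyond uniqueness, arXiv:2504.03406.

[22] A. Göbel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, L. Schiller, A simple proof of rapid mixing on random regular graphs beyond uniqueness, arXiv:2606.27545.

[23] A.-S. Boudou, P. Caputo, P. Dai Pra, G. Posta, Spectral gap estimates for interacting particle systems via a Bochner-type identity, J. Funct. Anal. 232 (2006) 222–258.

[24] S. Jansen, M.-B. Ruskai, R. Seiler, Bounds for the adiabatic approximation with applications to quantum computation, J. Math. Phys. 48 (2007) 102111.

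[25] A. Callison, M. Festenstein, J. Chen, L. Nita, V. Kendon, N. Chancellor, Energetic perspective on rapid quenches in quantum annealing, PRX Quantum 2 (2021) 010338.

[26] T. Gerlach, S. Mücke, C. Bauckhage, Kernel k-medoids as general vector quantization, preprint, 2025.
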